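\documentclass{amsart}
\usepackage{amssymb,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\tp}{\mathbb{TP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}

\title{Pencils of Tropical Plane Curves of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tropical plane curves of degree $d$ through $n-2$ general points, where $n=\binom{d+2}{2}$, form a tree with $n$ leaves. For conics, Richter-Gebert, Sturmfels and Theobald showed that the trivalent trees which occur are the $14$ planar ones. We prove that in every degree such a tree is a carving of a single unimodular triangulation, and we classify the trees for cubics and quartics. The number of trees in degree $d$ is $n!\,d^{-\Theta(d)}$, and recognizing them is NP-complete.
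\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a lattice polygon, $\A=P\cap\zz^2$ and $n=|\A|$. A vector $h\in\rr^\A$ defines a tropical curve, the set of all $c\in\rr^2$ for which the minimum of $h(a)+c\cdot a$ over $a\in\A$ is attained at least twice. A configuration $C$ of $n-2$ points is \emph{general} if no maximal square submatrix of $(c\cdot a)_{c\in C,\,a\in\A}$ is tropically singular. The curves through $C$ then form a \emph{pencil}: their coefficient vectors make up a tropical line $L_C\subset\tp^{n-1}$ \cite[Theorem 5.3]{RGST}.

By a \emph{tree} we mean a trivalent tree with leaf set $\A$. It is \emph{realizable} if it is the combinatorial type of some $L_C$. Curves of degree $d$ correspond to the triangle $P_d=\conv\{(0,0),(d,0),(0,d)\}$, and we write $N(d)$ for the number of realizable trees in that case. Richter-Gebert, Sturmfels and Theobald \cite[Theorem 6.1, Corollary 6.2]{RGST} proved that a tree is realizable by conics exactly when it is planar for the cyclic order on the boundary of $P_2$. Thus $N(2)=14$. What takes the place of planarity when $P$ has interior points?

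Each edge of a tree divides $\A$ into two \emph{sides}. A set $S\subset\A$ is a \emph{bond} of a graph $G$ on $\A$ if both $S$ and $\A\setminus S$ induce connected subgraphs. A tree is a \emph{carving} of $G$ if all its sides are bonds; these are the bond carvings of Seymour and Thomas \cite{ST}. All our triangulations of $P$ are unimodular, that is, they use every point of $\A$. The carvings of any triangulation of $P_2$ are the $14$ planar trees. This leads to two guesses.

\medskip\noindent{\bf Guess 1.} The realizable trees are the carvings of triangulations of $P$.

\medskip\noindent{\bf Guess 2.} The realizable trees are the carvings of regular triangulations of $P$.

\medskip
The Newton subdivision changes as a curve moves through a pencil, so it is not clear that one triangulation can account for the whole tree. It can, and the truth lies between the two guesses.

\begin{thm}\label{th:structure}
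For every lattice polygon, each carving of a regular triangulation is realizable, and each realizable tree is a carving of a triangulation. For curves of degree $d$:
\begin{enumerate}
\item Guess 1 holds if and only if $d\le3$, and $N(3)=6435$.
\item Guess 2 holds for $d\le4$ and fails for all $d\ge8$.
\end{enumerate}
\end{thm}

Although both guesses fail in high degree, the realizable trees can be counted up to the constant in the second-order term.

\begin{thm}\label{th:count}
With $n=\binom{d+2}{2}$ we have
$$ n!\;d^{-5d}\,e^{-O(d)}\ \le\ N(d)\ \le\ n!\;d^{-3d}\,e^{O(d)} .$$
Hence the proportion of realizable trees among all $(2n-5)!!$ trees is $2^{-n}d^{-\Theta(d)}$.
\end{thm}

One would most like a criterion in every degree that is as easy to test as planarity. Unless $\mathrm{P}=\mathrm{NP}$, there is none.

\begin{thm}\label{th:np}
Given $d$ and a tree with leaf set $P_d\cap\zz^2$, it is NP-complete to decide whether the tree is realizable.
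\end{thm}

Section 2 proves the two implications in Theorem \ref{th:structure}, and Section 3 examines their converses. Theorems \ref{th:count} and \ref{th:np} occupy Sections 4 and 5. We do not decide Guess 2 for $d=5,6,7$, and we do not close the gap between the exponents $3$ and $5$.

The closest earlier work is that of Cools \cite{Cools}. He answered a question of \cite{RGST} by realizing every tree that is \emph{compatible} with $\A$, a condition on quadruples of leaves. His idea of assigning a triangle to each node of the tree is our starting point. Compatibility is not necessary for realizability, however; see Remark \ref{rm:compatible}. Brodsky and Sturmfels \cite{BS} studied conics through three points. Fink and Olarte \cite{FO} described all ways of writing a tropical linear space as a stable intersection of hyperplanes.

\section{From pencils to triangulations}

Write $\tau(h,c)$ for the set of $a\in\A$ minimizing $h(a)+c\cdot a$. These sets are the \emph{cells} of the regular subdivision $\Delta(h)$. We use the description of tropical lines in \cite{SS}. An edge of a line, traversed towards its side $S$, has the indicator vector $\one_S$ as its direction. The position of one node and the positive lengths of the bounded edges are arbitrary. Having a given trivalent type is an open condition on the Pl\"ucker vector.

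A node $v$ divides $\A$ into three \emph{branches}. A set of three points is \emph{rainbow at $v$} if it meets every branch. On a line $L$, let $h_v$ be the position of $v$. If $h\in L$ lies beyond $v$ in the direction of a branch $B$, then, up to a constant, $h-h_v$ is positive on $B$ and zero elsewhere. Therefore
\begin{equation}\label{eq:beyond}
\tau(h,c)\ =\ \tau(h_v,c)\setminus B\qquad\text{whenever $\tau(h_v,c)$ is rainbow at $v$.}
\end{equation}

\begin{lemma}\label{le:rainbow}
If the three branches at $v$ are bonds of a triangulation $\Delta$, then some triangle of $\Delta$ is rainbow at $v$. A tree is a carving of $\Delta$ if and only if $\Delta$ has a rainbow triangle at every node.
\end{lemma}

\begin{proof}
The branches are connected and pairwise adjacent, so a closed path runs through them one after the other. Without a rainbow triangle, collapsing each branch to a point would give a simplicial map from $P$ to the boundary of a triangle. Our path would wind once around that boundary, although $P$ is contractible.

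Conversely, suppose that every node has a rainbow triangle. Each side with more than one element is then the union of two smaller sides joined by an edge. By induction all sides are connected.
\end{proof}

Call a line \emph{good} if, for every node $v$, the subdivision $\Delta(h_v)$ is a triangulation and contains a triangle $\tau_v$ that is rainbow at $v$. The if-direction of the next statement is essentially the argument of \cite[\S 3]{Cools}.

\begin{prop}\label{pr:good}
A tree is realizable if and only if it is the type of a good line.
\end{prop}

\begin{proof}
Let $L$ be good, and let $C$ consist of the points $c_v$ with $\tau(h_v,c_v)=\tau_v$. By (\ref{eq:beyond}), every curve in $L$ passes through $C$. Fix $a\ne b$ in $\A$ and a point $h$ on the open ray of $L$ labeled $a$. The $n-2$ pairs $\tau(h,c_v)$ connect $\A\setminus\{a\}$, by the induction just used, so they form a spanning tree. Add $h$ to each row of the matrix $(c_v\cdot a')_{v,a'}$ and subtract the row minima. The result is non-negative, and its zeros are the incidences of that spanning tree. There is exactly one way to match the edges of the spanning tree with incident vertices other than $b$. Hence the minor omitting $a$ and $b$ is non-singular. So $C$ is general, and the inclusion of lines $L\subseteq L_C$ is an equality.

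Now let $L_C$ be trivalent. After a small perturbation, the coordinates of the points of $C$ are linearly independent over $\qq$. Fix a node $v$ and put $\tau_c=\tau(h_v,c)$. For small $u$, the point $h_v+u$ lies on $L_C$ if and only if $u$ attains its minimum at least twice on each $\tau_c$. Consider the bipartite graph on $C\cup\A$ that joins $c$ to the points of $\tau_c$. It is connected, for otherwise a component would yield two opposite directions $\pm\one_S$ at $v$. It has no cycle, for a cycle would yield a relation $\sum c_i\cdot(a_i-a_{i-1})=0$. So it has $2n-3$ edges: one $\tau_c$ is a triple and all others are pairs. The pairs divide $\A$ into three connected parts, each containing one point of the triple. The indicator vectors of these parts are directions of $L_C$ at $v$, so the parts are the branches.

Every point of $\A$ lies in a cell of $\Delta(h_v)$, and hence each cell contains all lattice points of its convex hull. The triple is thus a unimodular triangle, or it consists of three consecutive points $p,q,r$ of a line. In the second case every cell containing $q$ contains $p$ and $r$, so $\{q\}$ is a branch.

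Translate $L_C$ by a small positive multiple of $(|a|^2)_{a\in\A}$, and then by a much smaller generic vector. This refines each $\Delta(h_v)$ to a triangulation. The pairs remain edges, and a rainbow triangle survives. In the collinear case, $q$ becomes adjacent to $p$ and $r$, and $\A\setminus\{q\}$ is connected because the graph of a triangulation is $2$-connected. Then Lemma \ref{le:rainbow} supplies a rainbow triangle. So the translated line is good.
\end{proof}

If a tree is rooted at the midpoint of an edge, its \emph{clades} are the sides facing away from the root.

\begin{cor}\label{co:clades}
For any choice of root in a realizable tree, there is a regular triangulation in which all clades are connected.
\end{cor}

\begin{proof}
Take $\Delta(h_v)$, where $v$ is a node of a good line on the root edge. By (\ref{eq:beyond}), the two clades below any node are joined by an edge.
\end{proof}

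\begin{proof}[Proof of the two implications in Theorem \ref{th:structure}]
Given a carving of a regular triangulation $\Delta(h)$, take a line of that type with all nodes very close to $h$. It is good by Lemma \ref{le:rainbow}.

Next consider any good line. We claim that the triangles $\tau_v$, which come from different triangulations, have pairwise disjoint interiors. After a small generic translation, no equation $h(p)+h(r)=h(q)+h(s)$ with distinct $p,q,r,s$ holds at a node.

Let $h$ travel along the line from $h_v$ to $h_w$. Let $S$ be the side of the current edge that lies behind, so that $h$ moves in direction $-\one_S$. Every point of $\A$ remains a vertex of $\Delta(h)$, as this is a convex condition on $h$. Hence the maximal cells are unimodular triangles and parallelograms of area one. Parallelograms occur at finitely many moments only. At such a moment a diagonal $qs$ is replaced by the other diagonal $pr$, where
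$$ |S\cap\{p,r\}|\ >\ |S\cap\{q,s\}| .$$
At all other times, let $R$ be the union of the triangles having at least two vertices in $S$. If one of the old triangles $pqs$, $rqs$ belongs to $R$, then $S$ meets $\{q,s\}$. It follows that $p,r\in S$, and both new triangles belong to $R$. When $h$ passes a node, the triangulation stays the same and $S$ grows. Thus $R$ never shrinks. At the start $R$ contains $\tau_v$. At the end $\tau_w$ is a triangle with just one vertex in $S$, so its interior misses $R$. The claim follows.

The edges of the triangles $\tau_v$ are therefore primitive and pairwise non-crossing, so all $\tau_v$ belong to one triangulation. Lemma \ref{le:rainbow} shows that the tree is a carving of it.
\end{proof}

\section{Cubics, quartics and whirlpools}

Disjoint paths in a triangulation cannot join alternating pairs of boundary points. So each side of a carving meets the boundary of $P$ in a cyclic interval. Equivalently, the subtree spanned by the boundary points is planar for their cyclic order. We call such a tree \emph{boundary planar}. By Section 2, all realizable trees have this property.

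\begin{cor}\label{co:cubics}
For $d\le3$, every boundary planar tree is a carving of a regular triangulation. Hence both guesses hold, and $N(3)=6435$.
\end{cor}

\begin{proof}
For $d\le2$ each side is connected along the boundary. For $d=3$ use the regular triangulation in which $(1,1)$ is adjacent to all other points. There are $429$ planar trees on the nine boundary points, and the leaf $(1,1)$ can be attached to any of their $15$ edges.
\end{proof}

\begin{rmk}\label{rm:compatible}
In particular, $\{(0,0),(1,1)\}$ is a side of some pencil of cubics. That tree separates the two diagonals of the unit square, so it is not compatible with $\A$. Thus the assertion of \cite[Theorem 6.3]{RGST}, that every pencil is compatible, fails for supports with interior points. The results on conics are not affected.
\end{rmk}

For higher degrees we need a supply of carvings and an obstruction to regularity.

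\begin{lemma}\label{le:complete}
Given pairwise nested or disjoint bonds of a $2$-connected graph on $\A$, one can find in polynomial time a carving that has all of them as sides.
\end{lemma}

\begin{proof}
The given bonds and the singletons define a tree, possibly with nodes of higher valence. At such a node, contract each branch to a point. The resulting graph $H$ is $2$-connected, since the branches are bonds. Any vertex $x$ of $H$ has a neighbor $y$ that is not a cut vertex of $H-x$; look in an end block of $H-x$. The union of the branches $x$ and $y$ is a new bond. Add it and repeat.
\end{proof}

Suppose that a triangulation $\Delta(h)$ has an edge from $(x,y)$ to $(x',y+1)$. After adding a linear function to $h$, both endpoints are minima of $h$. Since $h$ is strictly convex on each row,
\begin{equation}\label{eq:slopes}
h(i+1,y)-h(i,y)\ >\ h(j+1,y+1)-h(j,y+1)\qquad\text{for } i\ge x,\ j<x' .
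\end{equation}
We apply this to two well-known \emph{whirlpools} \cite{DRS,KZ}, shown in Figure \ref{fi:whirl}:
$$\begin{array}{l|l|l|c}
 & q_0,q_1,\ldots & p_0,p_1,\ldots & k\\ \hline
\text{triangular} & (0,0),(4,0),(0,4) & (1,1),(2,1),(1,2) & 4\\
\text{square} & (0,0),(3,0),(3,3),(0,3) & (1,1),(2,1),(2,2),(1,2) & 3
\end{array}$$
The \emph{bars} of a whirlpool are the segments $q_ip_{i+1}$, with cyclic indices. By (\ref{eq:slopes}) and symmetry, a bar can be an edge of $\Delta(h)$ only if
\begin{equation}\label{eq:bar}
h(q_{i+1})-h(q_i)\ >\ k\,\bigl(h(p_{i+1})-h(p_i)\bigr).
\end{equation}
These inequalities add up to $0>0$. So no regular triangulation contains all bars of a whirlpool.

\begin{figure}[h]
\begin{tikzpicture}[scale=0.65]
\draw (0,0)--(4,0)--(0,4)--cycle (1,1)--(2,1)--(1,2)--cycle;
\draw (0,0)--(1,1) (4,0)--(2,1) (0,4)--(1,2);
\foreach \i in {1,2,3} {\draw (2,1)--(\i,0) (1,2)--(4-\i,\i) (1,1)--(0,\i);}
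\draw[ultra thick] (0,0)--(2,1) (4,0)--(1,2) (0,4)--(1,1);
\node[left] at (0,0) {$q_0$}; \node[right] at (4,0) {$q_1$}; \node[left] at (0,4) {$q_2$};
\begin{scope}[xshift=7.5cm]
\draw[dotted] (0,0) grid (3,3);
\draw (0,0) rectangle (3,3) (1,1) rectangle (2,2);
\draw[ultra thick] (0,0)--(2,1) (3,0)--(2,2) (3,3)--(1,2) (0,3)--(1,1);
\node[left] at (0,0) {$q_0$}; \node[right] at (3,0) {$q_1$};
\node[right] at (3,3) {$q_2$}; \node[left] at (0,3) {$q_3$};
\end{scope}
\end{tikzpicture}
\caption{The two whirlpools, with their bars in bold.}\label{fi:whirl}
\end{figure}

Let $\Omega$ be the triangulation of $P_4$ in the figure. It consists of $p_0p_1p_2$, the triangles $q_ip_ip_{i+1}$, and the fans from $p_{i+1}$ over the segments $q_iq_{i+1}$. According to the enumeration in \cite[\S 5]{BJMS}, exactly one of the $1279$ symmetry classes of triangulations of $P_4$ is not regular. This must be the class of $\Omega$.

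\begin{prop}\label{pr:quartics}
Every tree realizable by quartics is a carving of a regular triangulation.
\end{prop}

\begin{proof}
Take a good line whose type is a counterexample. Its triangles $\tau_v$ lie in one triangulation, which we may assume to be $\Omega$. Let $r_i$ be the lattice point following $q_i$ on $q_iq_{i+1}$. Flipping the bar $q_ip_{i+1}$ to $p_ir_i$ gives a regular triangulation, since it changes the degree of a corner. So the flip disconnects some side. A minimal such side is the union of two branches at a node $v_i$, and the bar is the only edge of $\Omega$ between them. Hence the bar is an edge of $\tau_{v_i}$. The third branch $S_i$ at $v_i$ contains the common neighbors of its endpoints:
$$ p_i,\,r_i\in S_i,\qquad q_i,\,p_{i+1}\notin S_i .$$

Let $H_i$ be the subtree consisting of $v_i$ and everything beyond it in the direction of $S_i$. By (\ref{eq:beyond}), the $i$-th bar is an edge of $\Delta(h_v)$ for every node $v$ of $H_i$. So the three subtrees have no common node. By the Helly property of subtrees, two of them are disjoint, and by symmetry we may assume $S_0\cap S_1=\emptyset$.

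Both sets are connected in $\Omega$. A path in $S_1$ from $r_1$ to $p_1$ avoids $q_1,p_2,p_0$, so it follows the boundary through $q_2$ and $r_2$. A path in $S_0$ from $r_0$ to $p_0$ avoids $q_0,p_1,r_1$, so it passes through $q_1$ and $p_2$. Thus $S_0$ separates $\{p_0,p_2\}$ from $\{q_2,r_2\}$, while $S_2$ separates $\{p_2,r_2\}$ from $\{p_0,q_2\}$. Two sides of one tree cannot do this.
\end{proof}

In the next two examples we enlarge a polygon by \emph{placing} \cite[\S 4.3]{DRS}. Lattice points are added one at a time, so that each stage consists of all lattice points of a polygon. A new point is joined to the boundary points it sees, of which there are at least two. Giving it a large height preserves regularity.

\begin{ex}\label{ex:guess1}
\emph{Guess 1 fails for $d\ge4$.} Extend $\Omega$ to $P_d$ by placing. The three bars are bonds of $\Omega$. They remain bonds, because each has only one point on the boundary of $P_4$. Lemma \ref{le:complete} gives a carving with the bars as sides. By Corollary \ref{co:clades} it is not realizable.
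\end{ex}

\begin{ex}\label{ex:guess2}
\emph{Guess 2 fails for $d\ge8$.} We use the square whirlpool. The lattice points of $D=\conv\{(-1,-1),q_1,(4,4),q_3\}$ are $(-1,-1)$, $(4,4)$ and those of $[0,3]^2$. This polygon lies in the copy $\{x\ge-1,\ y\le4,\ x-y\le3\}$ of $P_8$. The half turn $\iota(x,y)=(3-x,3-y)$ exchanges
$$ S\ =\ \{(-1,-1),\ q_0,\ (1,0),\ (2,0),\ (0,1),\ (0,2),\ q_3,\ p_0,\ p_3\} $$
with its complement $S'$. Let $h$ be the $\iota$-invariant function with the values
$$\begin{array}{ccccccccc}
q_0&(1,0)&(2,0)&q_1&(3,1)&(3,2)&p_0&p_1&(-1,-1)\\ \hline
0&-5&-9&0&-1&-1&-K&2-K&K'
\end{array}$$
where $K'\gg K\gg0$, and put $h_\pm=h\pm10\cdot\one_S$. Then $\Delta(h_-)=\iota\Delta(h_+)$. In $\Delta(h_+)$, the points $(-1,-1)$ and $(4,4)$ are placed, and $[0,3]^2$ is divided into the inner square and four trapezoids. The inner square has the diagonal $p_0p_2$. Each trapezoid is triangulated according to the order of the slopes of $h_+$ along its parallel edges:
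$$\begin{array}{c|cccc}
i&0&1&2&3\\ \hline
q_i\to q_{i+1}&-5,-4,-1&\ -1,0,1\ &-5,-4,19&\ -1,0,1\\
p_i\to p_{i+1}&-8&-2&12&-2
\end{array}$$
So $\Delta(h_+)$ is a triangulation containing the bars $q_0p_1$, $q_1p_2$ and $q_3p_0$. It has the bonds
$$ S,\qquad S\setminus\{q_0\},\qquad E=\{q_3,p_0\},\qquad F=\{(2,0),(-1,-1),(0,2)\}. $$
Likewise $\Delta(h_-)$ has the bonds $S'$, $S'\setminus\{q_2\}$, $\iota E$, $\iota F$. Extend $h$ to $P_d$ by placing, and put each new point into $S$ or $S'$ together with one of its earlier neighbors. All eight sets remain bonds, since $q_0,q_2$ are interior to $D$ and $E,F$ have one boundary point each.

Apply Lemma \ref{le:complete} to both families. Let $\Gamma$ be the tree that agrees with the first carving on the side $S$ and with the second on the side $S'$. Take a line of type $\Gamma$ with an edge from $h_-$ to $h_+$ and all other bounded edges very short. It is good by Lemma \ref{le:rainbow}, so $\Gamma$ is realizable.

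Now let $\Gamma$ be a carving of $\Delta$. Then $q_3p_0$ and $q_1p_2$ are edges. So are the segments from $(-1,-1)$ to $(2,0)$ and to $(0,2)$, because the third segment in $F$ is not primitive. Seen from $q_0$, these four edges cover all directions, and the only point of $S'$ to which $q_0$ can still be joined is $p_1$. As $S'\cup\{q_0\}$ is connected, $q_0p_1$ is an edge. By symmetry, so is $q_2p_3$. Hence $\Delta$ contains all four bars and is not regular.
\end{ex}

This completes the proof of Theorem \ref{th:structure}.

\section{Counting the realizable trees}

We build regular triangulations by patching, in the manner of \cite[\S 3.1]{KZ}.

\begin{lemma}\label{le:patch}
Let two consecutive parallel lattice lines cut $P$ into a strip and two outer parts. Let $\Delta$ be a triangulation that restricts to regular triangulations of both outer parts. Then $\Delta$ is regular in each of the following cases:
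\begin{enumerate}
\item one outer part degenerates to a segment or a point;
\item some point on one line is adjacent to all points of $\A$ on the other.
\end{enumerate}
\end{lemma}

\begin{proof}
The triangulation of the strip prescribes how the two increasing sequences of slopes along the lines must interlace. In case (1), one sequence can be chosen freely. In case (2), one sequence has to fit into a single, possibly unbounded, gap of the other. We achieve this by scaling one height function and adding a linear function. Finally we add a large multiple of the distance to the strip.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:count}]
For the lower bound let $d\ge2$. Triangulate the strip of $P_d$ between the rows $y=j$ and $y=j+1$ by joining $(0,j+1)$ to the whole lower row and $(d-j,j)$ to the whole upper row. The result is regular by Lemma \ref{le:patch}. Each interior point $(i,j)$ is adjacent to $(0,j+1)$ and to $(d-j+1,j-1)$.

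List the points of $\A$, beginning with $(0,d),\ldots,(0,0)$ and ending with $(d,0)$, $(d-1,1),\ldots,(1,d-1)$. In between put the other $n-2d-1$ points in any order in which $(1,0),\ldots,(d-1,0)$ appear from left to right. Every point except the first has an earlier neighbor, and every point except the last has a later neighbor. So the initial segments of the list are bonds, and they define a caterpillar tree that is a carving. Different lists give different trees. By Theorem \ref{th:structure},
$$ N(d)\ \ge\ \frac{(n-2d-1)!}{(d-1)!}\ \ge\ \frac{n!}{n^{2d+1}d^{\,d}}\ \ge\ n!\,d^{-5d}e^{-O(d)} .$$

For the upper bound, a \emph{shape} is a rooted binary tree with $n$ unlabeled leaves. Suppose it has $k$ clades of size two, of which $\ell$ lie in a clade of size three. The $m=2k+\ell$ leaves in these clades are called \emph{special}. They form $k$ disjoint \emph{special clades}. Put $j=k+\ell$, so that $k\le j\le m\le 2j$.

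The shape arises from a rooted binary tree with $k$ leaves as follows. Replace each leaf by a special clade. Then attach the other $n-m$ leaves singly, directly above the $k-1$ original inner nodes or above the $\ell$ clades of size three. Hence the number of shapes with given $k$ and $\ell$ is at most
\begin{equation}\label{eq:shapes}
4^k\,2^k\binom{n-m+j}{j}\ \le\ \frac{(8n)^j}{j!} .
\end{equation}

Fix a shape and label it by $\A$ uniformly at random. Let $Q$ be the set of labels of the special leaves, and suppose that $t$ of the $b=3d$ boundary points lie in $Q$. A realizable labeling satisfies two conditions, which are independent given $Q$.

First, by Corollary \ref{co:clades}, the special clades are the components of a non-crossing straight-line forest on $Q$. There is an absolute constant $\alpha$ such that any $m$ points carry at most $\alpha^m$ non-crossing straight-line graphs \cite{ACNS}. (Collinear points can be perturbed without destroying such a graph.) So the first condition has probability at most
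$$ \alpha^m\,6^k\,k!/m!\ \le\ (6\alpha^2)^j/j! .$$

Second, the remaining $r=b-t$ boundary points span a subtree that is planar for their cyclic order. For $r\ge3$, a trivalent tree is planar for $2^{r-2}$ of the $(r-1)!$ cyclic orders of its leaves. So for every $r$ the second condition has probability at most $4^r/r!\le4^b\,b^t/b!$.

Any $s$ given leaves all receive boundary points with probability at most $(b/n)^s$. Since $b^2<18n$, averaging over $Q$ gives
$$ \mathbb{E}\,b^t\ =\ \sum_s(b-1)^s\,\mathbb{E}\binom ts\ \le\ \Bigl(1+\frac{b^2}{n}\Bigr)^m\ \le\ 19^{2j} .$$
Each $j$ comes from at most $j\le2^j$ pairs $(k,\ell)$. Together with (\ref{eq:shapes}) we obtain, for an absolute constant $\beta$,
$$ N(d)\ \le\ n!\,\frac{4^b}{b!}\,\sum_j\frac{(\beta n)^j}{(j!)^2}\ \le\ n!\,\frac{4^b}{b!}\,e^{2\sqrt{\beta n}}\ \le\ n!\,d^{-3d}e^{O(d)} .$$
The last assertion of the theorem follows from $(2n-5)!!=2^n\,n!\,n^{-O(1)}$.
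\end{proof}

\section{Recognizing the realizable trees}

This section proves Theorem \ref{th:np}. The problem is in NP by Proposition \ref{pr:good}. Indeed, one can guess the triangulations $\Delta(h_v)$, and then solve a system of strict linear inequalities in the position of one node and the edge lengths.

For hardness we start from a formula $\Phi$ in conjunctive normal form with planar incidence graph. Each clause has at most three literals. Each variable occurs three times, twice with one sign and once with the other. Satisfiability of such formulas is NP-complete \cite{DJPSY}; this follows from planar 3-SAT \cite{Li} on replacing each variable by a cycle of implications. We shall build a tree that forces certain bars to be present and leaves a choice between certain others. The whirlpool inequalities will then restrict these choices.

\subsection*{Tiles and ports}
Fix a large constant $w$. Cover the plane by the \emph{tile} $[-w,w+3]^2$ and its images under repeated reflection in its edges. Each tile inherits coordinates, which we may also rotate by quarter turns about its center. A \emph{unit segment} is a horizontal or vertical lattice segment of length one.

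The \emph{port} of the bar $(0,0)(2,1)$ of the square whirlpool consists of the following three sets of lattice points of the tile:
$$ Y=\{(0,y):y\le0\},\qquad W=\{(1,y):y\le0\},\qquad X=\{(2,y):y\le1\}. $$
The bar joins $Y$ to $X$ around the end of the wall $W$. The unit segment $(1,0)(1,1)$, which the bar crosses, is the \emph{exit} of the port. Ports of the other bars are defined by rotation.

A \emph{clause tile} contains the square whirlpool. Some of its bars have ports, and the others are called \emph{fixed}. Its \emph{frame} is $[0,3]^2$.

A \emph{variable tile} contains the translates of the square whirlpool by $(-2,0)$ and by $(0,2)$. Its frame is $[-2,3]\times[0,5]$. The two bars $(1,3)(-1,2)$ and $(0,2)(2,3)$ are replaced by one \emph{long bar} $(-1,2)(2,3)$. The four bars
$$ (-2,0)(0,1),\qquad(1,0)(0,2),\qquad(3,2)(2,4),\qquad(0,5)(1,3) $$
are fixed. The two \emph{short bars} $(-2,3)(-1,1)$ and $(3,5)(1,4)$ have ports as above, running left and up to the boundary of the tile. The long bar has the port
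\begin{gather*}
Y=\{(0,y):y\le1\}\cup\{(-1,2),(-2,0)\},\\
W=\{(1,y):y\le2\}\cup\{(0,2)\},\qquad X=\{(2,y):y\le3\},
\end{gather*}
with exit $(0,2)(0,3)$. See Figure \ref{fi:variable}. All three ports meet the boundary of the tile in the same places as those of a clause tile.

\begin{figure}[h]
$$\begin{array}{c|cccccc}
5&\cdot&\cdot&\circ&X''&W''&Y''\\
4&\cdot&\cdot&\cdot&X''&\bullet&\cdot\\
3&Y'&\cdot&\cdot&\circ&X&\cdot\\
2&W'&Y&W&W&X&\bullet\\
1&X'&X'&Y&W&X&\cdot\\
0&Y&\cdot&Y&W&X&\cdot\\ \hline
&-2&-1&0&1&2&3
\end{array}$$
\caption{The frame of a variable tile. Primes mark the ports of the short bars. The two fixed bars outside the ports are marked $\circ$ and $\bullet$.}\label{fi:variable}
\end{figure}

Draw the incidence graph of $\Phi$ without crossings in the grid of tiles; this takes polynomial time and area \cite{Va}. Refine the grid and reroute near each variable so that, in suitably rotated coordinates, its edges leave to the bottom, left and top. We can arrange that the literal occurring once leaves to the bottom, because the other two edges are interchangeable. Put a variable tile at each variable. Put a clause tile at each clause and at each intermediate position of an edge, with ports in the directions used by the drawing. All other tiles are empty. Let $P$ be a translate of $P_d$, with $d$ polynomially bounded, that contains all non-empty tiles.

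Two facing ports of adjacent tiles form a \emph{link}. We write $X,W,Y$ also for the unions of their corresponding sets, and we put $U=X\cup W\cup Y$. At least one of the two tiles of a link is a clause tile.

\subsection*{The tree}
Let $G$ be the graph on $\A$ with the following edges:
\begin{itemize}
\item the primitive segments on the boundary of $P$, and the fixed bars;
\item the unit segments that meet the interior of no frame;
\item in a clause frame, the unit segments crossed by no bar;
\item in a variable frame, the segments $(0,1)(-1,2)$ and $(2,2)(2,3)$, and the unit segments that lie in one of the four $2\times2$ corner squares and are crossed by no bar.
\end{itemize}
The sets $X,W,Y,U$ of every link are connected in $G$. The \emph{pieces} are the sets $U$ and the fixed bars not contained in any $U$. They are pairwise disjoint.

Deleting one point or one piece leaves $G$ connected. This is clear for the points not interior to a frame, which form a grid with widely separated rectangular holes. The interior points of the frames fall into unit squares of $G$, one for each clause frame and four for each variable frame. Each of these squares is tied to the boundary of its frame by at least two disjoint edges, and what remains of it after the deletion is still attached by one of them. So $G$ is $2$-connected and the pieces are bonds.

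Use Lemma \ref{le:complete} to find a carving of $G$ with the pieces as sides, and root it next to a corner of $P$. For each link, replace the subtree on $U$ as follows. Split $U$ into $W$ and $X\cup Y$, and split $X\cup Y$ into $X$ and $Y$. Build up each of $X,W,Y$ one point at a time through sets connected in $G$, starting from its fixed bar if it contains one. Call the resulting tree $\Gamma$. It is computed in polynomial time, and all fixed bars are clades of it. Theorem \ref{th:np} follows from the next two lemmas.

\begin{lemma}
If $\Gamma$ is realizable, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
By Corollary \ref{co:clades}, all clades are connected in some regular triangulation $\Delta(h)$. The fixed bars are edges of it, and in each link some edge joins $Y$ to $X$. We claim that this edge is one of the two bars of the link.

If neither bar is long, then $W$ is a straight path of edges, and every other segment from $Y$ to $X$ meets it. If one bar is long, use the coordinates of its variable tile. Then $W$ contains a path from $(0,2)$ to $(1,-2w)$ inside the strip $0\le x\le1$. A segment from $Y$ to $X$ that is not a bar has height at most $2$ over $x=0$ and at least $-2w$ over $x=1$. So it meets that path, and the claim is proved.

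By (\ref{eq:bar}), each clause tile has a port whose bar is absent. By (\ref{eq:slopes}), a long bar implies the inequalities (\ref{eq:bar}) of both bars that it replaced. So if it is present, then both short bars of its tile are absent. Declare the literal of a long bar to be true exactly when that bar is present. Then each port of a variable tile whose bar is present belongs to a true literal.

Start at any clause of $\Phi$, at a port whose bar is absent, and follow the drawn edge. The other bar of that link is present. If it lies in an intermediate tile, then the second port of that tile has an absent bar, and we continue. We arrive at a port of a variable tile whose bar is present. Hence the clause is satisfied.
\end{proof}

\begin{lemma}
If $\Phi$ is satisfiable, then $\Gamma$ is a carving of a regular triangulation.
\end{lemma}

\begin{proof}
In each variable tile, switch \emph{on} the ports of the true literal and switch \emph{off} the others. Continue along the drawn edges so that each link and each intermediate tile has exactly one port on. Then every clause tile has a port that is off. We construct a regular triangulation $\Delta$ containing $G$, the bars of the ports that are on, and the exits of the ports that are off.

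We first treat a single frame, using that every triangulation of a rectangle of width two is regular \cite[Proposition 3.4]{KZ}. In each of the following cases the required segments do not cross, and we complete them arbitrarily to a triangulation.

\smallskip\noindent\emph{Case a: a clause frame.} We may assume that the bottom port is off. The line $x=1$ then consists of edges, and Lemma \ref{le:patch}(1) applies.

\smallskip\noindent\emph{Case b: a variable frame with the short bars on.} Add the unit segments on $x=0$ and $x=1$, and join $(1,0)$ to all points $(0,y)$ of the frame. Lemma \ref{le:patch}(2) applies.

\smallskip\noindent\emph{Case c: a variable frame with the long bar on.} The line $x=2$ consists of edges, so by Lemma \ref{le:patch}(1) it suffices to treat $[-2,2]\times[0,5]$. In this rectangle add the unit segments on $y=2$ and $y=3$, and join $(2,3)$ to all points $(x,2)$. Lemma \ref{le:patch}(2) applies.

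\smallskip
By Lemma \ref{le:patch}(1), we can extend each of these triangulations regularly to the \emph{core} $[-2,5]^2$ of its tile, by adding strips that contain all their unit segments. The cores of empty tiles are built entirely from such strips. Altogether we need only a finite list of height functions, independent of $\Phi$ and $w$.

Next we glue. The cores are the squares $I\times J$, where $I$ and $J$ run through a family of intervals of length $7$ separated by gaps of length $2w-4$. Let $h_{IJ}$ be the height function of $I\times J$, composed with the nearest point projection onto that square. Let $\varphi_I$ be the continuous function that equals $1$ on $I$, vanishes on the other intervals, and is linear on the gaps. Put
$$ u(x,y)\ =\ \sum_{I,J}\varphi_I(x)\,\varphi_J(y)\,h_{IJ}(x,y). $$
Let $f$ be a convex piecewise linear function that bends exactly at the integers not interior to these intervals. Work in a large square containing $P$ whose corners are occupied by cores. There $f(x)+f(y)$ induces a subdivision into the cores, unit squares, and rectangles of size $7\times1$ or $1\times7$. For $K\gg0$, the function $u+K(f(x)+f(y))$ induces its refinement by $u$.

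On a core, $u=h_{IJ}$. On the two long edges of a thin rectangle, $u$ is a convex combination of the same two strictly convex functions from a finite list. The coefficients for the two edges differ by $1/(2w-4)$. If the constant $w$ is large, corresponding slopes on the two edges are much closer together than consecutive slopes, so all unit segments of the rectangle are edges. Restricting to $P$ and perturbing generically gives $\Delta$.

It remains to check the clades inside a set $U$, since all other sides of $\Gamma$ are bonds of $G$. These clades are connected: $X\cup Y$ through the bar that is on, and the others already in $G$. The connected set $\A\setminus U$ is adjacent to $X$ and to $Y$, and it is adjacent to $W$ through the exit of the port that is off. So $X\cup Y$ and $W$ have connected complements. Finally, every point of either set has a neighbor in $G$ outside that set. Hence all their subsets have connected complements as well, and $\Gamma$ is a carving of $\Delta$.
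\end{proof}

\end{document}
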